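\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\M}{{\cal M}}
\begin{document}

\title{Gluon Fluctuations and Thermal Phase Transitions\\
in Neutral Quark Matter at High Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The melting of color-flavor locked (CFL) quark matter is studied in weak
coupling with a Ginzburg-Landau (GL) potential that includes thermal gluon
fluctuations together with the strange quark mass $m_s$ and charge neutrality.
We derive the leading fluctuation term for an arbitrary gap matrix and find the
global minimum analytically for arbitrary flavor splittings. The dSC phase,
which mean-field theory places at all sufficiently high densities, is absent
throughout the weak coupling GL region, and so is the doubly critical point.
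For $m_s^2<0.78\,g\mu T_c$ the sequence is modified CFL $\to$ 2SC $\to$
normal, with two first-order transitions. For larger $m_s$ a uSC phase precedes
the 2SC phase. The 2SC window has the width $3.2\times10^{-3}g^2T_c$ even at
$m_s=0$. The gapless modes of paired quarks disappear at asymptotic density.
\end{abstract}
\maketitle

\section{Introduction}

Cold three-flavor quark matter at large quark chemical potential $\mu$ is a
color superconductor in the color-flavor locked (CFL) phase \cite{CFL,review}.
Since the coupling $g$ is small there, the way in which this phase melts can be
calculated from QCD. The temperature scale is exponentially small,
$\ln(\mu/T_c)\simeq3\pi^2/\sqrt2g$ \cite{Son}, and its neighborhood is described
by a Ginzburg-Landau (GL) potential \cite{IB}.

Iida, Matsuura, Tachibana, and Hatsuda \cite{IMTH1,IMTH2} added the strange quark
mass $m_s$ and charge neutrality to this potential. In mean-field theory, with a
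diagonal ansatz for the gap, they obtained three second-order transitions,
\begin{equation}
{\rm mCFL}\to{\rm dSC}\to{\rm 2SC}\to{\rm normal}. \label{MFseq}
\end{equation}
The modified CFL (mCFL) phase has $ud$, $us$, and $ds$ pairs, the dSC phase has
$ud$ and $ds$ pairs, and the 2SC phase has only $ud$ pairs. At larger $m_s$ the
dSC phase gives way, at a doubly critical point, to the uSC phase with $ud$ and
$us$ pairs \cite{FKR,AK}. Recent mean-field calculations in a
renormalization-group consistent Nambu--Jona-Lasinio (NJL) model reproduce both
features, with Eq.~(\ref{MFseq}) as the high density limit \cite{GHB1,GHB2}.

Thermal fluctuations of a gauge field make a type I superconducting transition
first order \cite{HLM}. For quark matter this was studied with a local coupling
of gluons to the gap in Refs.~\cite{MIHB,DHO,FY}. Giannakis, Hou, Ren, and
Rischke \cite{GHRR} showed that weak coupling requires the nonlocal coupling.
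They and Noronha {\it et al.}\ \cite{NRGHR} calculated a direct CFL $\to$ normal
transition for massless quarks, assuming the CFL form of the gap. For
$m_s\neq0$, Refs.~\cite{IMTH1,IMTH2,Fuk} argued which transitions become first
order. The resulting phase diagram was left as an open problem in
Refs.~\cite{IMTH2,FKR,NRGHR}, and we know of no later solution.

There are two earlier indications that fluctuations favor 2SC pairing even for
massless quarks. Digal, Hatsuda, and Ohtani \cite{DHO} found CFL $\to$ 2SC $\to$
normal in part of the coupling space of the local GL theory on a lattice. Abuki
and Brauner \cite{AB} inferred the same sequence from diquark fluctuations in an
NJL model. The latter effect is of order $T_c/\mu$ and hence exponentially small
in weak coupling.

This paper has two aims: (i) to find the global minimum of the weak coupling GL
potential, with gluon fluctuations, for an arbitrary gap matrix and arbitrary
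flavor splittings, and (ii) to deduce the phase diagram of neutral quark matter.
A phase with exactly two gaps turns out to need a finite splitting, of order
$g^2$, between the two weakest pairing channels. The splitting that favors the
dSC phase never reaches this size. Thus the sequence (\ref{MFseq}) is not
realized in weak coupling, and neither is the direct transition of
Refs.~\cite{GHRR,NRGHR}.

Section II introduces a toy model and the mean-field potential. The fluctuation
term is derived in Sec.~III. Section IV adds the effects of $m_s$ and discusses
the approximations. In Sec.~V we minimize the potential and describe the phases.
Section VI contains concluding remarks.

\section{Ginzburg-Landau potential}

\subsection{A toy model}

Consider a condensate of fixed color-flavor structure and dimensionless squared
amplitude $S$. Suppose that it screens $n$ gluons equally, with a sum of squared
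masses that depends only on $S$. The potential to be derived in Sec.~III then
takes the form
\begin{equation}
F=\tau S+qS^2-S\ln(8S/n), \label{toy}
\end{equation}
where $\tau$ is a scaled temperature and $q$ is the quartic coupling. The ratio
$F/S$ is smallest at $S=1/q$. Hence there is a first-order transition to $S=0$ at
\begin{equation}
\tau=-1-\ln(nq/8).
\end{equation}

Mean-field theory selects the state with the smallest $q$. Here the state that
survives to the highest temperature has the smallest product $nq$. The CFL, dSC,
and 2SC states with equal gaps have $(n,q)=(8,4/3)$, $(8,3/2)$, and $(5,2)$, so
that $nq=32/3$, $12$, and $10$. This suggests that fluctuations favor 2SC and
disfavor dSC. The suggestion needs proof, since the gluon masses are unequal and
the ratios of the gaps can vary continuously.

\subsection{Mean-field potential}

We consider homogeneous spin-zero pairing in the color and flavor antisymmetric
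channel. The gaps of left- and right-handed quarks are arbitrary complex
$3\times3$ matrices $d_L$ and $d_R$. Rows label the pair, $i=ds,us,ud$, and
columns label color. For $m_u=m_d=0$ the two chiralities decouple at leading
order, and \cite{IB,IMTH2}
\begin{align}
\Omega_{\rm MF}&=\tfrac12[\Omega_0(d_L)+\Omega_0(d_R)],\\
\Omega_0(d)&=\alpha_0\sum_it_i(dd^\dagger)_{ii}\nonumber\\
&\quad+\beta\left[(\Tr d^\dagger d)^2+\Tr(d^\dagger d)^2\right],
\end{align}
with
\begin{equation}
\alpha_0=\frac{2\mu^2}{\pi^2},\qquad
\beta=\frac{7\zeta(3)}{32\pi^2T_c^2}\,\alpha_0 .
\end{equation}
For massless quarks all $t_i$ equal $t=(T-T_c)/T_c$, where $T_c$ is the
mean-field transition temperature. We keep their differences arbitrary for now.

\section{Gluon correction to the GL potential in weak coupling}

\subsection{Self-energy for an arbitrary gap matrix}

We need the self-energy of static transverse gluons to order $d^2$, for wave
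numbers $k\ll\mu$ and any $k/T$. These gluons do not mix with fluctuations of
$d$, by rotational symmetry. To second order in the field only the quark momenta
${\bf p}\pm{\bf k}/2$ occur, and their energies can be linearized about ${\bf p}$.
This is the quasiclassical method \cite{Eil}.

For a linear dispersion, the propagator along the Fermi velocity $\hat{\bf v}$ is
the free one times a straight Wilson line. The two quarks of a pair follow the
same line, so their Wilson lines combine into a single antitriplet one. At
Matsubara frequency $\omega_n$ the free propagators supply the weight
$e^{-2|\omega_n|\ell}$ for a line of length $\ell$. After integration over
$\ell$, the quadratic term becomes
\begin{equation}
\alpha_0\Tr d\bigg[t+2\pi T\!\sum_{\omega_n>0}\!\bigg(\frac1{\omega_n}
-\Big\langle\frac1{\omega_n+\hat{\bf v}\cdot{\bf D}/2}\Big\rangle\bigg)\bigg]
d^\dagger . \label{kernel}
\end{equation}
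Here ${\bf D}=\nabla-ig{\bf A}^\alpha\lambda_\alpha/2$, and the angular brackets
average over $\hat{\bf v}$.

Expanding to second order in ${\bf A}$ at constant $d$, we obtain
\begin{equation}
\Pi_{\alpha\alpha'}(k)=\frac{\pi T}{4}\alpha_0g^2M_{\alpha\alpha'}
\sum_{\omega_n>0}\frac1{\omega_n^2}
\Big\langle\frac{\hat v_x^2}{\omega_n+ik\hat v_z/2}\Big\rangle ,
\end{equation}
where the sum over both chiralities gives
\begin{equation}
M_{\alpha\alpha'}={\rm Re}\Tr(\rho\lambda_\alpha\lambda_{\alpha'}),\quad
\rho=\tfrac12(d_L^\dagger d_L+d_R^\dagger d_R). \label{Mdef}
\end{equation}
The color structure and the momentum dependence thus factorize:
\begin{gather}
\Pi(k)=\frac{\beta g^2}{3}\,M\,f\Big(\frac{k}{2\pi T}\Big),\label{Pi}\\
f(u)=\frac{12}{7\zeta(3)}\sum_{l=1,3,\ldots}\int_0^1
\frac{(1-v^2)\,dv}{l(l^2+u^2v^2)} .
\end{gather}
We have $f(0)=1$ and, for $u\gg1$,
\begin{equation}
f(u)=\frac cu\Big[1+{\cal O}\Big(\frac{\ln u}{u}\Big)\Big],\qquad
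c=\frac{3\pi^3}{28\zeta(3)}. \label{fasym}
\end{equation}
At $k=0$, Eq.~(\ref{Pi}) gives the Meissner masses of Ref.~\cite{MIHB}. For
$\rho\propto1$ it gives the CFL self-energy of Ref.~\cite{GHRR} at all $k$.

\subsection{Sum of ring diagrams}

The ring diagrams of the two transverse polarizations contribute
\cite{GHRR,NRGHR}
\begin{align}
\Omega_{\rm fl}&=T\!\int\!\frac{d^3k}{(2\pi)^3}
\tr\Big[\ln\Big(1+\frac{\Pi}{k^2}\Big)-\frac{\Pi}{k^2}\Big]\nonumber\\
&=4\pi T^4\sum_\alpha I(w_\alpha).
\end{align}
Here $\tr$ runs over the eight gluons, $w_\alpha=\beta g^2M_\alpha/12\pi^2T^2$
with $M_\alpha$ the eigenvalues of $M$, and
\begin{equation}
I(w)=\int_0^\infty\!du\,u^2\Big[\ln\Big(1+\frac{wf}{u^2}\Big)
-\frac{wf}{u^2}\Big].
\end{equation}
For large $w$ the second derivative is dominated by $u\sim w^{1/3}$, where
Eq.~(\ref{fasym}) applies:
\begin{equation}
I''(w)=-\int_0^\infty\!\frac{u^2du}{(w+u^2/f)^2}
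=-\frac{c}{3w}+{\cal O}\Big(\frac{\ln w}{w^{4/3}}\Big).
\end{equation}
Two integrations give
\begin{equation}
I(w)=-\frac c3w\ln w+{\rm const}\cdot w+{\cal O}\big(w^{2/3}\ln(2+w)\big).
\end{equation}
This error bound also holds as $w\to0$, where $I\simeq-\pi w^{3/2}/3$. Unscreened
gluons therefore need no separate treatment. Since $\tr M=(16/3)\Tr\rho$, the
term linear in $w$ shifts all the $t_i$ equally. The nonlinear part of
$\Omega_{\rm fl}$ is $-(\alpha_0g^2/384)\tr M\ln M$.

We now introduce the units
\begin{equation}
\gamma=\frac{g^2}{72},\qquad
\Delta_0^2=\frac{\alpha_0\gamma}{\beta}=\frac{4\pi^2g^2T_c^2}{63\zeta(3)},
\end{equation}
and the scaled quantities
\begin{equation}
F=\frac{\Omega_{\rm MF}+\Omega_{\rm fl}}{\alpha_0\gamma\Delta_0^2},\quad
\M=\frac{3M}{2\Delta_0^2},\quad \tau_i=\frac{t_i-t_0}{\gamma}.
\end{equation}
All linear terms of $\Omega_{\rm fl}$ are absorbed in the common shift
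\begin{equation}
t_0=\gamma\Big[\ln\frac{g^4\mu^2}{T_c^2}+{\rm const}\Big]
\simeq\frac{\pi^2g}{12\sqrt2},
\end{equation}
which was found in Ref.~\cite{GHRR}. Gaps of order $\Delta_0$ have
$w\sim g^4\mu^2/T_c^2$, so the remainder in $I(w)$ makes an exponentially small
contribution to $F$.

For $d_L=d_R={\rm diag}(\Delta_i)$, set $x_i=\Delta_i^2/\Delta_0^2$ and
$S=\sum_ix_i$. Then
\begin{gather}
F(x)=\sum_i\tau_ix_i+U(x)-E(x),\label{F}\\
U=S^2+\sum_ix_i^2=\sum_{i<j}(x_i+x_j)^2,\label{U}\\
E=\tfrac18\tr\M\ln\M .\label{E}
\end{gather}
The matrix $\M$ is diagonal for the gluons $(1,2)$, $(4,5)$, and $(6,7)$, with
entries $\frac32(x_1+x_2)$, $\frac32(x_1+x_3)$, and $\frac32(x_2+x_3)$. Its
$(3,8)$ block is
\begin{equation}
\frac12\begin{pmatrix}3(x_1+x_2)&\sqrt3(x_1-x_2)\\
\sqrt3(x_1-x_2)&x_1+x_2+4x_3\end{pmatrix},\label{block}
\end{equation}
with eigenvalues
\begin{equation}
S\pm R,\qquad R^2=\sum_ix_i^2-\sum_{i<j}x_ix_j .
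\end{equation}
As a check, equal $x_i$ give Eq.~(\ref{toy}) with $n=8$ and $q=4/3$. The jump
$S=3/4$ then means $\Delta^2=\pi^2g^2T_c^2/63\zeta(3)$, in agreement with
Ref.~\cite{GHRR}.

\section{GL potential in neutral quark matter}

\subsection{Corrections from $m_s$}

Electric neutrality and $\beta$ equilibrium separate the Fermi momenta by
\cite{IMTH2}
\begin{equation}
p_F^d-p_F^u=p_F^u-p_F^s=\mu_e=m_s^2/4\mu .
\end{equation}
This has two effects on the $t_i$. The first comes from the average Fermi
momentum of a pair. We take it from Ref.~\cite{IMTH2}, where it is expressed
through
\begin{equation}
\sigma=\frac{m_s^2}{8\mu^2}L,\qquad L=\ln\frac{\mu}{T_c}.
\end{equation}
The second is pair breaking by the difference $\delta p$ of the two Fermi momenta
\cite{AK}. It replaces the angular average in Eq.~(\ref{kernel}), at ${\bf A}=0$,
by ${\rm Re}\,(\omega_n+i\delta p/2)^{-1}$. This adds
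$7\zeta(3)\delta p^2/16\pi^2T_c^2$ to $t_i$. With
\begin{equation}
\nu=\frac{7\zeta(3)\mu_e^2}{16\pi^2T_c^2}
=\frac{7\zeta(3)}{256\pi^2}\frac{m_s^4}{\mu^2T_c^2},\label{nu}
\end{equation}
the two effects give
\begin{align}
t_{ud}&=t+\tfrac13\sigma+\nu,\nonumber\\
t_{us}&=t+\tfrac73\sigma+\nu,\label{ti}\\
t_{ds}&=t+\tfrac43\sigma+4\nu.\nonumber
\end{align}
The mean-field doubly critical point is $\sigma=3\nu$, or
$m_s^2=32\pi^2T_c^2L/21\zeta(3)$. This agrees with Eq.~(18) of Ref.~\cite{GHB2}.

\subsection{Validity of the approximations}

We assume
\begin{equation}
g\ll1,\qquad m_s^2\ll\mu T_c .\label{range}
\end{equation}
The second condition is $\nu\ll1$, which is needed for an expansion about $T_c$.
Both hold as $\mu\to\infty$ at fixed $m_s$. The ratio $\nu/\gamma$ is arbitrary.
As in Refs.~\cite{IMTH2,GHRR}, we neglect instantons and the mixing of gluons
with the photon.

Near the first-order transitions, each term of Eq.~(\ref{F}) represents an energy
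density of order $g^4\mu^2T_c^2$. The omitted effects have the following sizes.
\begin{enumerate}
\item Higher powers of the gap are suppressed by $\Delta^2/T_c^2\sim g^2$.
Nonstatic gluons are Landau damped, so their rings are analytic in $\Delta^2$ and
of higher order \cite{NRGHR}.

\item An extra gluon on the quark loop costs at most $g^2L\sim g$. The large
logarithms come from momenta far above or far below the screening scale
$k_s\sim(g^4\mu^2T_c)^{1/3}$. Far above it, all gluons propagate alike. Far below
it, the only unscreened gluons are those under which the condensate is neutral.
The leading logarithms in the quadratic term therefore multiply $\Tr\rho$ and
only change $t_0$.

\item Gluon self-interactions at the scale $k_s$ are governed by $g^2T_c/k_s$.
Unscreened magnetic gluons add a nonperturbative energy of order $g^6T_c^4$. These
effects, like diquark fluctuations \cite{MIHB,AB}, are suppressed by powers of
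$T_c/\mu$.

\item The condensate induces electric and color charge densities of order
$\alpha_0\Delta^2(L/\mu+\mu_e/T_c^2)$, and the susceptibilities are of order
$\alpha_0$. Restoring neutrality thus changes the quartic terms by a relative
amount of order $\nu+(LT_c/\mu)^2$. The direct effect of the mismatch on these
terms is of relative order $\nu$.
\end{enumerate}
On this power counting, Eq.~(\ref{F}) gives the gaps and the differences between
transition temperatures at leading order, with corrections that vanish as
$g,\nu\to0$. Its minimization below involves no further approximation.

\section{Melting pattern with gluon fluctuations}

\subsection{Phase structure for arbitrary splittings}

Number the three pairs so that $\tau_1\ge\tau_2\ge\tau_3$, and write
\begin{equation}
\tau=\tau_3,\qquad b=\tau_2-\tau_3,\qquad a=\tau_1-\tau_2 .
\end{equation}
Heating increases $\tau$ at fixed $a,b\ge0$. We classify states by the number of
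nonzero gaps. Three gaps mean mCFL and one gap means 2SC. A two-gap state is dSC
if the $us$ gap vanishes and uSC if the $ds$ gap vanishes. ``Multigap'' means two
or three gaps, and ``minimum'' always means global minimum.

The result is as follows. {\it The minima can be taken diagonal. There is a
function $a_c(b)$ such that the sequence of phases on heating is
\begin{align}
&{\rm mCFL}\to{\rm 2SC}\to{\rm normal}&&(a\le a_c),\nonumber\\
&{\rm mCFL}\to\mbox{\rm two-gap}\to{\rm 2SC}\to{\rm normal}&&(a>a_c).
\label{result}
\end{align}
The 2SC interval is never empty, and both of its ends are first-order
transitions. The transition from mCFL to the two-gap phase is continuous. The
threshold is given parametrically by Eqs.~(\ref{beq}), (\ref{W}), (\ref{co1}),
and (\ref{co2}). It satisfies
\begin{equation}
0.284<\tfrac34-\tfrac3{16}\ln12<a_c(b)<\tfrac32 ,\label{bounds}
\end{equation}
and $a_c(b)/b$ is strictly decreasing.}

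In mean-field theory the threshold is zero. Values of $a_c$ are listed in
Table~\ref{tab}. We prove the result in seven steps. The central point, in steps
(ii) and (iii), is that every multigap minimum lies in a region where $F$ is
convex.

\medskip\noindent
(i) {\it Reduction to diagonal gaps.}
For a positive definite matrix $\M$ and a symmetric matrix $H$,
\begin{align}
&\frac{d^2}{ds^2}\tr(\M+sH)\ln(\M+sH)\Big|_{s=0}\nonumber\\
&\qquad=\int_0^\infty\!du\,\tr\big[H(\M+u)^{-1}\big]^2 .\label{second}
\end{align}
The right-hand side is positive for $H\ne0$. It is at most $\tr H^2$ divided by
the smallest eigenvalue of $\M$.

The map $\rho\mapsto M$ is linear and one-to-one, because
$M_{\alpha\alpha'}=\frac23\delta_{\alpha\alpha'}\Tr\rho
+d_{\alpha\alpha'\alpha''}\Tr\rho\lambda_{\alpha''}$ in terms of the symmetric
$SU(3)$ structure constants. Hence $E$ is strictly convex in $\rho$, and
\begin{equation}
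F(d_L,d_R)\ge\tfrac12[F(d_L,d_L)+F(d_R,d_R)],
\end{equation}
with equality only if $d_L^\dagger d_L=d_R^\dagger d_R$. It therefore suffices to
take $d_L=d_R=d$.

The terms $U$ and $E$ then depend only on the eigenvalues $x_j$ of
$X=dd^\dagger/\Delta_0^2$. Stationarity of the remaining term
$\sum_i\tau_iX_{ii}$ under flavor rotations gives $[X,{\rm diag}(\tau_i)]=0$. So
$d$ is diagonal up to a color rotation, phases, and flavor rotations among pairs
with equal $\tau_i$. We are left with Eq.~(\ref{F}) on $x_i\ge0$.

There $F$ is continuous and grows quadratically at infinity. Minima exist, they
stay bounded for bounded $\tau_i$, and a limit of minima is a minimum.

\medskip\noindent
(ii) {\it A lower bound on multigap minima.}
Let $x$ be a multigap minimum, with its components labeled so that
$x_1\le x_2\le x_3$. Set $y=x_1+x_2>0$. Since
\[
R^2=x_3^2-x_1(x_3-x_1)-x_2(x_3-x_2)-x_1x_2\le x_3^2,
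\]
we have
\begin{equation}
S-R\ge y .\label{SR}
\end{equation}
Thus $\M$ is positive definite and $F$ is smooth at $x$.

Compare $x$ with the one-gap state $x'=(0,0,x_3+y/2)$, and put $\delta=x'-x$. Then
$\delta\cdot\nabla F(x)=0$, since $\partial_iF=0$ if $x_i>0$ and $\delta_i=0$
otherwise. It follows that
\begin{gather}
0\le F(x')-F(x)=U(\delta)-K,\\
K=\tfrac18\tr\big[\M'(\ln\M'-\ln\M)-\M'+\M\big].
\end{gather}
The matrix $\M'=\M(x')$ is diagonal. Concavity of the logarithm gives
$(\ln\M)_{\alpha\alpha}\le\ln\M_{\alpha\alpha}$, and so
\begin{equation}
8K\ge\sum_\alpha\Big[\M'_{\alpha\alpha}
\ln\frac{\M'_{\alpha\alpha}}{\M_{\alpha\alpha}}
-\M'_{\alpha\alpha}+\M_{\alpha\alpha}\Big].
\end{equation}
Every term is nonnegative. For $\alpha=1,2,3$ we have $\M'_{\alpha\alpha}=0$, and
each term equals $3y/2$. The term $\alpha=8$ is positive because
$\M'_{88}-\M_{88}=y/2$. Therefore $K>9y/16$. On the other hand,
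$U(\delta)=y^2/2+x_1^2+x_2^2\le3y^2/2$. We conclude that
\begin{equation}
y>3/8 .\label{jump}
\end{equation}

\medskip\noindent
(iii) {\it Uniqueness of the multigap minimum.}
At any multigap point let $y$ be the smallest of the sums $x_i+x_j$. Apply
Eq.~(\ref{second}) block by block along an arbitrary direction $\delta$. The six
diagonal entries contribute to $E''$ the amount
\[
\frac38\sum_{i<j}\frac{(\delta_i+\delta_j)^2}{x_i+x_j}\le\frac{3U(\delta)}{8y}.
\]
The variation $H$ of the block (\ref{block}) has
$\tr H^2=(\sum_i\delta_i)^2+3\sum_i\delta_i^2\le3U(\delta)$. By Eq.~(\ref{SR}),
this block also contributes at most $3U(\delta)/8y$. Hence
\begin{equation}
F''\ge\Big(2-\frac3{4y}\Big)U(\delta).\label{convex}
\end{equation}
So $F$ is strictly convex on the convex set
\[
{\cal C}=\{x_i\ge0,\ x_i+x_j>3/8\ \mbox{for all}\ i\ne j\}.
\]
By Eq.~(\ref{jump}), this set contains every multigap minimum.

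There is consequently at most one multigap minimum, and it varies continuously
wherever it exists. It obeys $x_1\le x_2\le x_3$ in the numbering of the
$\tau_i$. For unequal $\tau_i$ this follows by exchanging components, and for
equal $\tau_i$ uniqueness makes the components equal. Moreover, a point of
${\cal C}$ minimizes $F$ over ${\cal C}$ if
\begin{equation}
\partial_iF=0\ \ (x_i>0),\qquad\partial_iF\ge0\ \ (x_i=0).\label{KKT}
\end{equation}

\medskip\noindent
(iv) {\it The transition to the normal phase.}
Write $x_i=Sp_i$, $q=1+\sum_ip_i^2$, and $D(p)=E(p)$. Since $\tr\M=8S$,
\begin{equation}
F=S\Big[\sum_i\tau_ip_i-D(p)-\ln S\Big]+qS^2 .\label{FS}
\end{equation}
Equal gaps have $D=0$ and $q=4/3$. A single gap has $q=2$ and nonzero eigenvalues
$3/2$ (four times) and $2$, so that
\begin{equation}
D=D_1\equiv\tfrac14\ln(27/4).
\end{equation}
As in the toy model,
\begin{equation}
\min_S\frac FS=\sum_i\tau_ip_i+1-[D(p)-\ln q],\label{minS}
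\end{equation}
and the minimum is attained at $S=1/q$.

We claim that $D-\ln q$ is maximal only for a single gap. Let $p^*$ maximize it,
and choose all $\tau_i$ equal to the maximum minus one. Then $F\ge0$ everywhere,
and $p^*/q$ is a minimum of $F$. If it were multigap, uniqueness and permutation
symmetry would force $p_i^*=1/3$. But a single gap does better than equal gaps:
\begin{equation}
(D_1-\ln2)+\ln\tfrac43=\tfrac14\ln\tfrac43>0 .\label{margin}
\end{equation}
This proves the claim.

For general splittings $\sum_i\tau_ip_i\ge\tau$, with equality at $p=(0,0,1)$.
Equation (\ref{minS}) then shows that the normal phase sets in at
\begin{equation}
\tau^{\rm III}=D_1-\ln2-1 .
\end{equation}
At this point the only nonzero minima are one-gap states with $S=1/2$.

\medskip\noindent
(v) {\it The transition to the 2SC phase.}
At any nonzero minimum, stationarity of Eq.~(\ref{FS}) in $S$ and the condition
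$F\le0$ give
\begin{gather}
\sum_i\tau_ip_i=D+\ln S+1-2qS,\label{stat}\\
F=S-qS^2,\qquad S\ge1/q .\label{Fmin}
\end{gather}
Suppose that a multigap minimum of size $S$ coexists with a one-gap minimum of
size $S'$. Then
\begin{equation}
qS^2-S=2S'^2-S'.\label{co1}
\end{equation}
Since $q<2$ and $2S^2-S$ increases for $S\ge1/2$, this requires $S>S'$.

The temperature enters $F$ only through the term $\tau S$. Comparing minima at
two temperatures shows that $S$ cannot increase with $\tau$. Just above a
coexistence point, every minimum thus has size at most $S'$. It cannot be
multigap, because multigap minima there would have sizes close to $S$. In the
same way, only multigap minima occur just below the point. Every coexistence
point is therefore a change from multigap to one gap on heating.

On $\tau\le\tau^{\rm III}$, the temperatures with a multigap minimum and those
with a one-gap minimum form two closed sets, by Eqs.~(\ref{jump}) and
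(\ref{Fmin}). Together they cover this half line. Only the first contains large
negative $\tau$, where $S\to\infty$ and the smallest $q$ wins. Only the second
contains $\tau^{\rm III}$. The sets must therefore meet. Since all changes go in
the same direction, they meet at exactly one point,
$\tau^{\rm II}<\tau^{\rm III}$. From Eq.~(\ref{stat}), the 2SC window has the width
\begin{equation}
\tau^{\rm III}-\tau^{\rm II}=4S'-2-\ln2S'.\label{width}
\end{equation}

\medskip\noindent
(vi) {\it The criterion for a two-gap phase.}
Restrict $F$ to the face $x_1=0$, where it does not depend on $a$. The arguments
of steps (ii)--(v) apply to this problem too. Its minimum has two gaps below some
temperature $\bar\tau(b)$ and one gap just above it. Parametrize the two-gap
minimum by
\begin{equation}
p=\Big(0,\frac{1-z}2,\frac{1+z}2\Big),\qquad0\le z<1 .
\end{equation}
Then $q=(3+z^2)/2$ and $r\equiv R/S=\frac12\sqrt{1+3z^2}$. Equation (\ref{E})
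gives
\begin{align}
D(z)&=\tfrac38\ln\tfrac98+\tfrac3{16}B(z)+\tfrac18B(r),\\
D'(z)&=\tfrac38z\chi(z)+\tfrac3{16}z\chi(r),
\end{align}
where $B(z)=\sum_\pm(1\pm z)\ln(1\pm z)$ and $\chi(z)=z^{-1}\artanh z$.
Stationarity in $z$ reads
\begin{equation}
b=2[zS-D'(z)].\label{beq}
\end{equation}

To test stability against a third gap, we use
\begin{equation}
(\partial_1-\partial_2)E=\frac38\ln\frac{x_1+x_3}{x_2+x_3}
+\frac38(p_1-p_2)\chi(r).
\end{equation}
Together with $\partial_2F=0$, this gives $\partial_1F=a-W$ on the face, where
\begin{equation}
W=2x_2-\tfrac38\big[p_2\chi(r)-\ln p_3\big].\label{W}
\end{equation}

We show that $W$ decreases strictly with $\tau$. First, $S$ decreases strictly.
If it were equal at two temperatures, one state would be a minimum at both,
contrary to Eq.~(\ref{stat}). For $b=0$, uniqueness gives $z=0$ and
\begin{equation}
W=S-\tfrac3{16}\ln12 ,\label{W0}
\end{equation}
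which settles this case. For $b>0$ we have $z>0$, and Eq.~(\ref{beq}) turns
Eq.~(\ref{W}) into
\begin{gather}
W=b\,\frac{1-z}{2z}+\frac38h(z),\label{Wz}\\
h(z)=(1-z)\chi(z)+\ln\frac{1+z}2 .
\end{gather}
Here $h'=[1-\chi(z)]/z<0$ and $h(1)=0$, so $h$ is positive and $W$ decreases with
$z$. At given $S$, the value of $z$ minimizes $b(1-z)/2-D+qS$. Hence $q$, and with
it $z$, cannot decrease when $S$ decreases. By Eq.~(\ref{beq}) it cannot stay
constant either. This proves the monotonicity. As $\tau\to-\infty$ we have
$S\to\infty$, $z\to0$, and $W\to\infty$.

Now define $a_c(b)$ as the value of $W$ at $\bar\tau(b)$. A two-gap minimum of the
full problem must be the minimum on the face and must have $W\le a$. For $a<a_c$
this is impossible. For $a=a_c$ it is possible only at the single point
$\bar\tau$.

For $a>a_c$ there is a unique $\tau^{\rm I}<\bar\tau$ at which $W=a$. On
$[\tau^{\rm I},\bar\tau]$ the two-gap state satisfies Eq.~(\ref{KKT}) and so
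minimizes $F$ over ${\cal C}$. It also lies no higher than the best one-gap state
and the normal state, both of which belong to the face. It is therefore a minimum
of the full problem, and $\tau^{\rm II}=\bar\tau$. Below $\tau^{\rm I}$ it is
unstable, so the minimum has three gaps. The gaps are continuous at
$\tau^{\rm I}$ by step (iii). This establishes Eq.~(\ref{result}).

\medskip\noindent
(vii) {\it The threshold.}
At $\bar\tau$ both coexisting states have $\partial_3F=0$. The difference of the
two conditions is
\begin{align}
\Phi\equiv{}&(3+z)S-4S'-\ln(S/S')\nonumber\\
&+D_1-D(z)-(1-z)D'(z)=0 .\label{co2}
\end{align}
Regard $S'\ge1/2$ as a function of $S\ge1/q$ through Eq.~(\ref{co1}). With
$\xi=S'/S$, that equation reads $(1-\xi)/S=q-2\xi^2$. It follows that
\begin{align}
\xi\frac{d\Phi}{dS}&=(3+z)\xi-2q+\frac{1-\xi}S\nonumber\\
&=-2\Big(\xi-\frac{3+z}4\Big)^2-\frac38(1-z)^2<0 .
\end{align}
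Thus $z$ determines $S$ uniquely. It then determines $b$ and $a_c=W$ through
Eqs.~(\ref{beq}) and (\ref{W}).

To bound $a_c$, integrate Eq.~(\ref{convex}) along the segment $x+s\delta$ that
joins the two-gap state to the coexisting one-gap state. On it $y\ge(1-s)x_2$, and
\[
0=\int_0^1(1-s)F''\,ds\ge\Big(1-\frac3{4x_2}\Big)U(\delta).
\]
Together with Eq.~(\ref{jump}), this gives $3/8<x_2\le3/4$. Next,
\[
(1-r^2)\chi(r)=1-\sum_{n\ge1}\frac{2r^{2n}}{4n^2-1}
\]
decreases with $r$. Using $1-r^2=3p_2p_3$, $r\ge1/2$, and $p_3\ge1/2$, we find
$p_2\chi(r)\le\frac12\ln3$. The bracket in Eq.~(\ref{W}) is therefore positive and
at most $\frac12\ln12$. This proves Eq.~(\ref{bounds}).

Finally, consider the map from $b$ to the value of $z$ at $\bar\tau(b)$. It is
continuous because the coexistence point is unique. It is one-to-one because $z$
determines $b$. It starts at $z=0$, and it tends to $1$ because
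$b\le2S\le3/(1-z)$. Hence it is increasing, and $0\le z<1$ parametrizes the whole
threshold curve. Equation (\ref{Wz}) now shows that $a_c/b$ decreases strictly.
Each ray of fixed $a/b>0$ thus crosses the threshold exactly once. This completes
the proof.

\begin{table}[t]
\caption{The threshold for a two-gap phase. For each $z$, the sizes $S$ and $S'$
solve Eqs.~(\ref{co1}) and (\ref{co2}). The last row follows from
$S\Phi\to9x_2/16-3x_2^2/2$ as $z\to1$ at fixed $x_2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$z$&$S$&$S'$&$b$&$a_c$\\ \hline
0&0.8997&0.7188&0&0.434\\
0.30&1.205&1.013&0.364&0.533\\
0.38&1.341&1.148&0.555&0.558\\
0.45&1.494&1.300&0.782&0.579\\
$\to1$&$\infty$&$\infty$&$\infty$&$3/4$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Phase structure of neutral quark matter}

{\it Absence of the dSC phase.}
First keep only the terms of order $m_s^2$, as in Ref.~\cite{IMTH2}. The weakest
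pair is then $us$, and $a=b=\sigma/\gamma$. By Table~\ref{tab}, the dSC phase
appears if and only if
\begin{equation}
\sigma>0.56\,\gamma,\quad\mbox{i.e.,}\quad
m_s^2/\mu^2>3.0\times10^{-3}g^3 .
\end{equation}
For $\sigma\gg\gamma$ the logarithmic term in $F$ is subleading and the mean-field
sequence is recovered. At fixed $m_s$, however, $\sigma/\gamma\to0$ as
$\mu\to\infty$. The dSC phase is therefore absent at asymptotic density.

Raising $m_s$ does not restore it, because $\nu$ grows faster than $\sigma$. A dSC
phase requires $us$ to be the weakest pair. Since $ud$ is always the strongest,
Eq.~(\ref{ti}) then gives $\gamma a=\sigma-3\nu$. Maximizing over $m_s$, we find
\begin{equation}
\sigma-3\nu\le\frac{\pi^2}{21\zeta(3)}\Big(\frac{LT_c}{\mu}\Big)^2 .
\end{equation}
With Eq.~(\ref{bounds}), a necessary condition for a dSC phase at any $m_s$ is
\begin{equation}
\frac{T_c}\mu\ln\frac\mu{T_c}>0.10\,g .\label{nogo}
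\end{equation}
The left-hand side is exponentially small, so this fails in weak coupling. The
conclusion does not depend on the precise coefficients of $\sigma$ in
Eq.~(\ref{ti}). It would survive their multiplication by any power of $1/g$.

At the mean-field doubly critical point, $a=0$. This point and its neighborhood
lie below the threshold. The two crossing second-order lines are thus replaced by
one first-order line between mCFL and 2SC.

Throughout the region (\ref{range}) we have
$b\le2\sigma/\gamma\ll LT_c/\gamma\mu$, which is exponentially small. The phase
diagram is therefore the line $b=0$, on which
\begin{equation}
a=\frac{3\nu}\gamma
=\frac{189\zeta(3)}{32\pi^2}\Big(\frac{m_s^2}{g\mu T_c}\Big)^2 ,
\end{equation}
up to exponentially small terms. When $a$ is not negligible, the weakest pair is
$ds$.

{\it Asymptotic density and massless quarks.}
Here $a=b=0$, so the multigap minimum has equal gaps. Equations (\ref{stat}) and
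(\ref{co1}) become
\begin{gather}
\tfrac43S^2-S=2S'^2-S',\nonumber\\
\tfrac83S-\ln S=4S'-\ln S'-D_1 .
\end{gather}
The solution is $S=0.8608$ and $S'=0.6051$. By Eq.~(\ref{width}), the 2SC phase
occupies the interval
\begin{equation}
T^{\rm III}-T^{\rm II}=0.230\,\gamma T_c=3.2\times10^{-3}g^2T_c .\label{w0}
\end{equation}
This is exponentially larger than the mean-field width $2\sigma T_c$ of
Ref.~\cite{IMTH2}. By Eq.~(\ref{margin}), the CFL $\to$ normal transition of
Refs.~\cite{GHRR,NRGHR} lies below $T^{\rm III}$ by $(g^2/288)\ln(4/3)\,T_c$. It
falls inside the 2SC window, where neither of its two phases is the minimum. The
leading shift $t_0$ found there is unchanged.

The latent heat at a jump $\delta S$ is
\begin{equation}
\alpha_0\Delta_0^2\,\delta S=\frac{8g^2\mu^2T_c^2}{63\zeta(3)}\,\delta S ,
\end{equation}
with $\delta S=0.256$ at $T^{\rm II}$ and $\delta S=1/2$ at $T^{\rm III}$.

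{\it Onset of the uSC phase.}
The condition $a>a_c(0)=0.434$ reads
\begin{equation}
m_s^2>0.78\,g\mu T_c .\label{uSC}
\end{equation}
At equality, the continuous mCFL $\to$ uSC line ends on the first-order boundary
of the 2SC phase. Beyond this point, Eqs.~(\ref{stat}), (\ref{width}), and
(\ref{W0}) give
\begin{align}
\frac{T^{\rm III}-T^{\rm II}}{\gamma T_c}&=0.512,\\
\frac{T^{\rm II}-T^{\rm I}}{\gamma T_c}&=3(a-a_c)
-\ln\Big(1+\frac{a-a_c}{0.900}\Big).
\end{align}

One feature is not fixed at this order. For $\sigma\gtrsim\nu$, which includes the
asymptotic limit, the pair in the 2SC phase is $ud$. For $\nu\sim\gamma$, the $ud$
and $us$ channels are degenerate within our accuracy. The orientations of $d_L$
and $d_R$ in these two channels, including a possible kaon condensate \cite{BS},
then depend on the corrections of Sec.~IV~B. By step (i), they do not affect the
number or size of the gaps or the transition temperatures at leading order.

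\subsection{Quark and gluon modes}

The squared Meissner masses are the eigenvalues of $\beta g^2M/3$. All eight are
nonzero in the multigap phases. By Eqs.~(\ref{SR}) and (\ref{jump}), each exceeds
$\beta g^2\Delta_0^2/12=g^4\mu^2/432\pi^2$. Three of them drop to zero at
$T^{\rm II}$ and the other five at $T^{\rm III}$.

In the mCFL and 2SC phases, paired quarks have gapless modes only if a gap is
smaller than half the corresponding mismatch \cite{IMTH2}, and hence smaller than
$\mu_e$. In mean-field theory this happens just below each second-order
transition, at any density \cite{IMTH2,GHB2}. In our variables,
\begin{equation}
\Delta_i^2/\mu_e^2=2\gamma x_i/\nu .
\end{equation}
At asymptotic density $\nu/\gamma\to0$, while the smallest nonzero $x_i$ is
$0.8608/3=0.287$. No paired mode is then gapless. The number of gapless quark
modes jumps from zero to five at $T^{\rm II}$ and from five to nine at
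$T^{\rm III}$.

\section{Summary and concluding remarks}

We have determined how neutral three-flavor quark matter melts at leading order in
weak coupling. Static gluons add a term $-\tr M\ln M$ to the GL potential, and the
resulting minimization can be solved for all gap matrices and flavor splittings. A
two-gap phase exists only above the threshold $a_c(b)$, whereas a 2SC phase always
borders the normal phase.

For $m_s^2\ll\mu T_c$ there is no dSC phase and no doubly critical point. The
sequence is mCFL $\to$ 2SC $\to$ normal below the value (\ref{uSC}) and mCFL $\to$
uSC $\to$ 2SC $\to$ normal above it. The 2SC window keeps the width (\ref{w0}) in
the chiral limit.

These statements concern homogeneous phases and rest on the power counting of
Sec.~IV~B. At compact star densities neither $g$ nor $T_c/\mu$ is very small, and
the large-$w$ form of $I(w)$ need not apply. Our results do not exclude a dSC phase
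there, such as that found in NJL models \cite{FKR,GHB1,GHB2}. They imply that such
a phase must end at a finite density. Locating that end would require the full
function $I(w)$ together with diquark fluctuations.

\end{document}
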